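# Rational Gaudin magnets in arbitrarily oriented fields: eigenstates in polynomial time and central spin dynamics in quasi-polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove that the dynamics of a central spin coupled to an unpolarised bath can be computed classically, to any fixed accuracy, in quasi-polynomial time. The result covers every spin-1/2 XXX Gaudin Hamiltonian in an arbitrarily oriented field. For polynomially bounded and separated parameters, the cost grows only polylogarithmically with the evolution time. It follows from a selection rule: a local spin operator connects a typical eigenstate, up to a small weight, to an explicit list of quasi-polynomially many others.**

**We also prove that the joint eigenvalues of the $N$ conserved charges are separated by at least $|\vec B|/7N$ in the $\ell^1$ norm, for all couplings. This gives polynomial-time algorithms for any prescribed solution of the quadratic Bethe equations, and for estimating scalar products between eigenstates of differently oriented fields.**

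## 1 Introduction

The eigenstates of the rational Gaudin magnets [1] are described by $N$ quadratic equations [2,3]. Faribault and Tschirhart [4] built them on one reference state for all orientations of the field and obtained their canonical-basis amplitudes as determinants. Their motivation was the computation of quench dynamics.

Three obstacles separate such formulas from an efficient computation. First, no runtime guarantee is known for solving the Bethe equations. Lutz, Piroli, Styliaris and Cirac [5] recently posed this problem, together with that of proving an inverse-polynomial separation between the solutions. Second, the scalar product formula of [4] requires a common field orientation. Third, a dynamical correlation function is a sum of exponentially many terms. Monte Carlo summation [6] and reduced models of the bath [7] work well in practice, but we know of no subexponential algorithm with a proven error at long times.

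In this work we remove the first obstacle, remove the second up to an additive error, and overcome the third at infinite temperature. The main tool is a real function on the upper half-plane attached to each eigenstate. Its nodal lines encode the quantum numbers of the state. An identity relating two such functions shows that the nodal lines can reconnect only if the eigenvalues of the transfer matrix differ enough.

Section 2 reviews the model and its determinant formulas, and section 3 constructs the real function. In section 4 we prove the separation of the spectrum. We use it in section 5 to solve the Bethe equations and in section 6 to compute matrix elements. Section 7 contains the main results, the selection rule and the algorithm for the dynamics.

## 2 Conserved charges and determinant representations

Take real $\epsilon_1<\dots<\epsilon_N$, write $\epsilon_{ij}=\epsilon_i-\epsilon_j$, and let $\vec B$ be a real vector of length $B>0$. With $\vec S_i=\vec\sigma_i/2$, the commuting charges are
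$$R_i=\vec B\cdot\vec S_i+\sum_{j\ne i}\frac{\vec S_i\cdot\vec S_j}{\epsilon_{ij}},\tag{1}$$
and we call their eigenvalues $r_i$. The size of the problem is measured by any $K\ge2$ such that
$$N\le K,\qquad K^{-1}\le B\le K,\qquad|\epsilon_i|\le K,\qquad|\epsilon_{ij}|\ge K^{-1}\quad(i\ne j).\tag{2}$$
We put $\ell=\log K$. The letters $c,C$ denote positive absolute constants which may change between lines. All algorithms are classical and take rational input. Running times count bit operations, up to a factor polynomial in the length of the input.

With $P_{ij}$ the exchange of two spins, define
$$\hat\kappa_i=\frac12\sum_{j\ne i}\frac1{\epsilon_{ij}}-2R_i=-\vec B\cdot\vec\sigma_i+\sum_{j\ne i}\frac{1-P_{ij}}{\epsilon_{ij}}.$$
By [8, Proposition 1] and rotation invariance, the eigenvalues of these operators obey the quadratic Bethe equations
$$\kappa_i^2-\sum_{j\ne i}\frac{\kappa_i-\kappa_j}{\epsilon_{ij}}=B^2.\tag{3}$$
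The variables of [4] are $\Lambda_i=\kappa_i-B_z$.

We need two known determinant formulas without any genericity assumption, so we rederive them. Choose axes with $B^\pm=B_x\pm iB_y\ne0$. Let $\psi(I)$ be the amplitude of a normalised eigenstate on the configuration whose up spins form the set $I$. For $k\notin I$, the eigenvalue equation of $\hat\kappa_k$ reads
$$B^+\psi(I\cup k)=-\Lambda_k\psi(I)+\sum_{j\in I}\frac{\psi(I)-\psi(I\cup k\setminus j)}{\epsilon_{kj}}.$$
This determines $\psi$ from $\psi(\emptyset)$, so the joint spectrum is simple. The solution is the determinant of [4, section 7.2]:
$$\psi(I)=\frac{\psi(\emptyset)}{(B^+)^{|I|}}\det J^I,\qquad J^I_{kk}=\sum_{j\in I\setminus k}\frac1{\epsilon_{kj}}-\Lambda_k,\quad J^I_{kl}=\frac1{\epsilon_{kl}}\quad(k\ne l\in I).\tag{4}$$
To check it, replace row $j$ of $J^I$ by ones and use that row to clear column $j$. The remaining block is conjugate to $J^{I\setminus j}$ by $\mathrm{diag}(\epsilon_{kj})$. Cramer's rule then gives $\det J^I=\sum_jJ^I_{jk}\det J^{I\setminus j}$ for every $k\in I$, which is the recursion.

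Next, let $\mathcal J(\kappa)$ be the Jacobian matrix of (3). If $\kappa'$ is another solution, then $\mathcal J(\frac{\kappa+\kappa'}2)(\kappa-\kappa')=0$. Hence $\det\mathcal J(\frac{\kappa+\hat\kappa}2)=\det\mathcal J(\kappa)\,|\psi\rangle\langle\psi|$, as found in [9]. In this operator only the term $\hat\kappa_1\cdots\hat\kappa_N$ can raise all $N$ spins, so
$$\det\mathcal J(\kappa)\;\psi(\{1,\dots,N\})\,\overline{\psi(\emptyset)}=(-B^-)^N.\tag{5}$$
Choosing $B_z=0$ shows that $|\det\mathcal J(\kappa)|\ge B^N$.

Since the spectrum is simple, each eigenstate can be followed to $B=\infty$ at fixed orientation. There it becomes a product state with spin $i$ along the field ($a_i=+$) or against it ($a_i=-$), and $\kappa_i/B\to-a_i$. We label the eigenstates $|a\rangle$ by these $2^N$ words.

## 3 A real function attached to each eigenstate

Write $u=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$, $\mathbb H=\{y>0\}$ and $W(u)=\prod_i(u-\epsilon_i)$. The transfer matrix is the square of $\vec S(u)=\vec B+\sum_j\vec S_j/(u-\epsilon_j)$:
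$$\hat T(u)=B^2+\sum_i\frac{3}{4(u-\epsilon_i)^2}+\sum_i\frac{2R_i}{u-\epsilon_i}.$$
We fix an eigenstate, with eigenvalue $T(u)$.

The differential equation below is standard [3,10]. The conformal description of its solutions follows Eremenko and Gabrielov [11], whose work corresponds to $B=0$. Sesquilinear combinations of solutions appear as eigenvalues of Hecke operators in [12], and (9) is an operator of that kind.

### 3.1 Definition and pointwise bounds

Consider
$$\mathcal D\phi\equiv\phi''-\frac{W'}W\phi'+\Big(\sum_i\frac{\kappa_i}{u-\epsilon_i}-B^2\Big)\phi=0.$$
For any analytic $\phi$, equation (3) implies that $h=(u-\epsilon_i)\mathcal D\phi$ satisfies $h'=(\sum_{j\ne i}\epsilon_{ij}^{-1}-\kappa_i)h$ at $\epsilon_i$. The map $Q\mapsto e^{\mp Bu}W\mathcal D(e^{\pm Bu}Q)$ therefore sends polynomials of degree at most $N$ to polynomials of degree at most $2N-1$ obeying $N$ independent conditions. It must have a kernel.

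We obtain solutions $\phi_\pm=e^{\pm Bu}Q_\pm/\sqrt{2B}$, with unique real monic polynomials $Q_\pm$. Their Wronskian is proportional to $W$, so
$$\phi_+'\phi_--\phi_+\phi_-'=Q_+Q_-+\frac{Q_+'Q_--Q_+Q_-'}{2B}=W,\qquad\deg Q_+Q_-=N.\tag{6}$$
We define
$$f=\frac{\phi_+}{\phi_-},\qquad\Phi=\frac{\operatorname{Im}f}{|f'|}=\frac{\operatorname{Im}(\phi_+\overline{\phi_-})}{|W|}.$$
The functions $\phi_\pm/\sqrt W$ solve $\varphi''=T\varphi$ and have unit Wronskian. Therefore, away from the $\epsilon_i$,
$$\partial^2\Phi=T\Phi,\qquad|\partial\Phi|^2-\Phi\,\partial\bar\partial\Phi=\tfrac14,\qquad\Phi|_{\mathbb R}=0,\qquad\partial_y\Phi|_{\mathbb R}=\operatorname{sgn}W.\tag{7}$$

Call the components of $\{\Phi\ne0\}$ *faces*. Each face is mapped conformally by $f$ onto the upper or lower half-plane. Indeed, the critical points of $f$ are real, so its critical values lie in $\mathbb R\cup\infty$. Moreover $f/f'=Q_+Q_-/(2BW)$ is bounded near infinity, so the lift of a compact path in either half-plane cannot escape to infinity. A local inverse of $f$ thus continues to a univalent map $g$ on the whole half-plane.

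We have $|\Phi(g(\zeta))|=|\operatorname{Im}\zeta|\,|g'(\zeta)|$, and $g$ avoids the real axis. The Schwarz–Pick lemma gives $|\Phi|\le|y|$. By Koebe's quarter theorem, the roots of $Q_\pm$ lie at distance at least $|\Phi(u)|/2$ from $u$. Since $|f'/f|\le1/|\Phi|$ and $f'/f=2B+Q_+'/Q_+-Q_-'/Q_-$, we get $2B\le(2N+1)/|\Phi|$. Thus
$$|\Phi|\le\min(y,L)\ \text{ on }\mathbb H,\qquad L=\frac{2N+1}{2B}.\tag{8}$$

### 3.2 Integral representation and mean square

We claim that $\Phi(u)$ is the eigenvalue of
$$\hat\Phi(u)=y\int U\,d\vec n,\qquad U=e^{2iy\vec B\cdot\vec n}\prod_j\frac{x-\epsilon_j+iy\,\vec n\cdot\vec\sigma_j}{|u-\epsilon_j|},\tag{9}$$
where $d\vec n$ is the uniform probability measure on the unit sphere.

Take an oriented orthonormal frame $\vec e_1,\vec e_2,\vec n$. Put $\vec e_\pm=\vec e_1\pm i\vec e_2$, $S^\pm=\vec e_\pm\cdot\vec S(u)$ and $S^n=\vec n\cdot\vec S(u)$. Differentiating each factor gives $\partial U=S^nU$ and, along the sphere, $\nabla_{\vec e_-}U=2iyS^-U$. Since $\hat T=(S^n)^2+\partial S^n+S^+S^-$,
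$$(\hat T-\partial^2)(yU)=\frac1{2i}S^+\nabla_{\vec e_-}U+iS^nU.$$
For constant $\vec A$, the tangent field $(\vec e_+\cdot\vec A)\vec e_-=\vec A-(\vec n\cdot\vec A)\vec n-i\,\vec n\times\vec A$ has divergence $-2\vec n\cdot\vec A$. The right-hand side therefore integrates to zero.

So $\langle a|\hat\Phi|b\rangle$ and $\delta_{ab}\Phi_a$ both solve $\partial^2F=T_aF$, with the same value and normal derivative on the real axis. These data determine all higher derivatives there. Both functions are real-analytic, which proves the claim.

Let $\|A\|_2^2=2^{-N}\operatorname{tr}A^\dagger A$ and $\rho^2=\sum_j|u-\epsilon_j|^{-2}$. We now show that
$$\|\hat\Phi(u)\|_2\le\min(1/\rho,\,1/B).\tag{10}$$
Put $s_j=y/|u-\epsilon_j|$ and $h(\tau)=\prod_j(1-s_j^2\tau)$. Taking the trace site by site, and integrating at fixed $t=|\vec n-\vec n'|$, gives
$$\|\hat\Phi\|_2^2=\frac y{4B}\int_0^2\sin(2Byt)\,h(t^2/2)\,dt.$$
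On $[0,2]$ we have $|1-s_j^2\tau|\le e^{-s_j^2\min(\tau,2-\tau)}$. Using $|\sin(2Byt)|\le2Byt$ bounds the expression by $y^2/\sum s_j^2=\rho^{-2}$. The same inequality bounds the total variation of $h$ by $2e$. An integration by parts then gives the bound $(2+2e)/(8B^2)<B^{-2}$.

## 4 Separation of the joint spectrum

Simplicity of the spectrum is known in great generality [13]. Inverse-polynomial lower bounds were proved in [5] between different magnetisation sectors and in the limits of weak and strong coupling. We prove that **any two distinct eigenstates satisfy, for all real distinct $\epsilon_i$,**
$$D\equiv\sum_i|r_i^a-r_i^b|\ \ge\ \frac{\sqrt2\,B}{\pi(2N+1)}\ \ge\ \frac B{7N}.\tag{11}$$

### 4.1 An identity for two eigenstates

Put $d_i=r_i^a-r_i^b$ and $q=T_a-T_b=\sum_i2d_i/(u-\epsilon_i)$. Define
$$\chi=2\big(\partial\Phi_a\,\bar\partial\Phi_b+\bar\partial\Phi_a\,\partial\Phi_b-\Phi_a\,\partial\bar\partial\Phi_b-\Phi_b\,\partial\bar\partial\Phi_a\big),\qquad V=\Phi_a\bar\partial\Phi_b-\Phi_b\bar\partial\Phi_a.$$
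The first equation of (7) and its conjugate give $\partial\chi=2qV$ and $\bar\partial V=-\bar q\,\Phi_a\Phi_b$. The second gives $4|V|^2=\Phi_a^2+\Phi_b^2-2\chi\Phi_a\Phi_b$. Consequently
$$\nabla^2\chi=-8|q|^2\Phi_a\Phi_b,\tag{12}$$
and, wherever $\chi>-1$,
$$\nabla^2\log(1+\chi)=-\frac{4|q|^2(\Phi_a+\Phi_b)^2}{(1+\chi)^2}\le0.\tag{13}$$
On the real axis, away from the $\epsilon_i$, we have $\chi=1$ and $V=0$, hence also $\nabla\chi=0$.

The function $\chi$ is bounded. Near infinity, $\Phi=\operatorname{Im}(e^{2iBy}Q_+\overline{Q_-})/(2B|W|)$ is bounded together with its derivatives. At $\epsilon_i$ its numerator vanishes to second order, so the derivatives of $\Phi$ of order $k$ are $O(|u-\epsilon_i|^{1-k})$. We may therefore ignore the points $\epsilon_i$ and $\infty$ when applying the maximum principle.

### 4.2 Proof of the bound

Suppose that $\inf_{\mathbb H}\chi>-1$. Then $\log(1+\chi)$ is bounded and superharmonic, so it attains its minimum on the real axis. Its normal derivative vanishes there, and Hopf's lemma makes it constant. Since $\Phi_a+\Phi_b\not\equiv0$ by (7), equation (13) forces $q=0$, that is $a=b$. Distinct eigenstates thus satisfy $\inf\chi\le-1$.

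On the other hand, (8), (12) and the Cauchy–Schwarz inequality give
$$|\nabla^2\chi|\le32L^2D\sum_i\frac{|d_i|}{|u-\epsilon_i|^2}.$$
With $\theta_i=\arg(u-\epsilon_i)$, the function $\beta_i=\theta_i(\pi-\theta_i)/2$ vanishes on the real axis, is at most $\pi^2/8$, and has Laplacian $-|u-\epsilon_i|^{-2}$. So $\chi+32L^2D\sum_i|d_i|\beta_i$ is superharmonic with boundary value $1$. It follows that $\chi\ge1-4\pi^2L^2D^2$. Hence $4\pi^2L^2D^2\ge2$, which is (11).

### 4.3 The parent Hamiltonian

By (11), the operator $\sum_i(R_i-r_i^a)^2/B^2$ has the unique ground state $|a\rangle$ and a gap of at least $1/(49N^3)$. This is the gap on which the adiabatic algorithm of [5] depends. The numerics of [5] indicate a gap of order $1/N$. The following example, not needed later, shows that this order cannot hold uniformly in the $\epsilon_i$.

Take $N=B=2n$, with $\epsilon_i=\tau i$ for $i\le n$ and $\epsilon_i=1+\tau i$ for $i>n$, and let $\tau\to0$. The total spins of the two clusters are determined by linear combinations of the limits of $\tau R_i$. Along a subsequence, some eigenvectors therefore converge to a basis of the space where both cluster spins $\vec J_0,\vec J_1$ are maximal.

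The divergent part of $R_i$ is scalar on that space. At zero magnetisation the remainder projects to $\pm A/n$, with $A=BJ_1^z+\vec J_0\cdot\vec J_1$. In the basis $J_1^z=n/2-p$, the quadratic form of $-A$ is, up to a constant,
$$\sum_p2p^2v_p^2+\frac12\sum_p(p+1)(n-p)(v_{p+1}-v_p)^2.$$
Two smooth bumps with separated supports in $[0,n^{1/3}]$ show that two eigenvalues of $A$ differ by $O(n^{2/3})$. For small $\tau$ the gap is thus $O(N^{-5/3})$.

## 5 Solving the quadratic Bethe equations

We prove that **for any label $a$, the eigenvalues $r_i^a$ can be computed to $n$ binary places by a deterministic algorithm in time polynomial in $N$, $\log K$ and $n$.** The algorithm is the continuation method of [3], with step sizes and precision supplied by (11). Together with section 4.3, this establishes both hypotheses left open in [5].

### 5.1 Analyticity in the field

Fix $B$. Put $A_i=\hat\kappa_i-\kappa_i$ and $\sigma_i=\vec B\cdot\vec\sigma_i/B$. The operator $\mathcal H(\beta)=\sum_i(A_i-\beta\sigma_i)^2$ commutes with the charges at field strength $B+\beta$, also for complex $\beta$. By (11), $\mathcal H(0)$ has gap at least $\delta^2$, where $\delta=2B/(7N^{3/2})$.

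For $|\zeta|=\delta^2/2$, the operator $\Gamma=|\mathcal H(0)-\zeta|^{-1/2}$ obeys $\|\Gamma\|^2\le2/\delta^2$ and $\Gamma\mathcal H(0)\Gamma\le2$. With $s=\sqrt N|\beta|/\delta$, the Cauchy–Schwarz inequality gives
$$\|\Gamma(\mathcal H(\beta)-\mathcal H(0))\Gamma\|\le4s+2s^2<\tfrac45\qquad\text{for }|\beta|\le\varrho\equiv\frac B{20N^2}.$$
The resolvent of $\mathcal H(\beta)$ on this circle is thus bounded by $10/\delta^2$. Its contour integral is an analytic rank-one projector $\Pi$, of norm at most $5$, which commutes with the charges. So $\kappa_i$ continues analytically to $|\beta|\le\varrho$ as an eigenvalue of $\hat\kappa_i$, and it is bounded there by $2B+2NK$. Cauchy's estimate also gives
$$\|d\Pi/dB\|\le100N^2/B.\tag{14}$$

### 5.2 The algorithm

We use maximum norms. If $\|\mathcal J(\kappa)^{-1}\|\le\Theta$, a Newton step for (3) turns an error $e\le1/(4\Theta)$ into an error at most $2\Theta e^2$. At $B=8K^2$ the vector $-Ba$ is within $2NK\le B/4$ of $\kappa$, and diagonal dominance gives $\|\mathcal J^{-1}\|\le1/B$. Newton's method therefore starts the computation there.

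On the whole interval $[K^{-1},8K^2]$, the bound $|\det\mathcal J|\ge B^N$ allows $\Theta=K^{CN}$. We lower the field in steps of about $\varrho/2$, never more, which takes $O(N^2\ell)$ steps. The Taylor coefficients of $\kappa(B+\beta)=\sum c_k\beta^k$ obey
$$\mathcal J(c_0)\,c_k=(2B\delta_{k1}+\delta_{k2})(1,\dots,1)-\sum_{0<j<k}c_jc_{k-j},$$
with products taken entrywise. By section 5.1, truncation at order $p=O(N\ell)$ predicts the next solution within $1/(8\Theta)$.

All the coefficients used are bounded by $\Theta^{O(p)}$, so each stage of the recursion amplifies errors by at most $\Theta^{O(p)}$. Working with $O(p^2\log\Theta)$ bits thus keeps the prediction within $1/(4\Theta)$. Newton's method restores the working precision after each step and gives $n$ binary places at the end.

## 6 Scalar products for arbitrary orientations

Let $|a\rangle$ and $|b\rangle$ be eigenstates of two magnets with $N$ spins, both obeying (2), with unrelated fields and inhomogeneities. We prove that **for any product $O$ of Pauli matrices, $\langle b|O|a\rangle$ can be estimated within $\eta$, with probability at least $2/3$, in time polynomial in $K$ and $1/\eta$.** Taking medians reduces the failure probability exponentially.

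One of the three coordinate axes makes an angle of at least $45^\circ$ with both field lines. We quantise along it and fix phases by $\psi(\emptyset)>0$. Equations (4) and (5) then give the normalised amplitudes, with all denominators between $K^{-CN}$ and $K^{CN}$ in modulus. By section 5, any amplitude can be computed to exponential accuracy in polynomial time. In this section we enlarge $K$ so that $K\ge1/\eta$.

### 6.1 Sampling an eigenstate

Sampling gapped ground states from their amplitudes was studied in [14,15], under a condition on amplitude ratios or given a suitable starting configuration. We avoid both conditions by combining a weak Poincaré inequality [16] with annealing in the field.

Let $\mu=|\psi|^2$, and let $\mathsf M$ be the lazy Metropolis chain for $\mu$ which proposes to flip a uniformly chosen set of at most three spins. The matrix elements of $\mathcal H(0)$ are bounded by $K^C$ and connect only such neighbours $I\sim I'$. For a function $0\le h\le4$, the gap and $\mathcal H(0)\psi=0$ give
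$$\delta^2\operatorname{Var}_\mu h\le\langle h\psi|\mathcal H(0)|h\psi\rangle\le K^C\sum_{I\sim I'}\sqrt{\mu(I)\mu(I')}\,\big(h(I)-h(I')\big)^2.$$
Write $\mu(I)\mu(I')$ as the minimum times the maximum and apply the Cauchy–Schwarz inequality. This yields
$$(\operatorname{Var}_\mu h)^2\le K^C\langle h,(1-\mathsf M)h\rangle_\mu\le K^C(\operatorname{Var}_\mu h-\operatorname{Var}_\mu\mathsf Mh).$$
Iterating gives $\operatorname{Var}_\mu\mathsf M^th\le K^C/t$. After $t$ steps, any measure bounded by $4\mu$ is therefore within $\sqrt{K^C/t}$, in the $\ell^1$ norm, of the multiple of $\mu$ with the same mass.

Start at a field $K^C$ so large that the eigenstate is within $\eta^2$ of its limiting product state, which can be sampled directly. By (14), the path to the desired field splits into $n$ stages whose consecutive states differ by at most $\theta=K^C/n$, up to phases.

If $\mu,\mu'$ are consecutive distributions, the set $\{\mu>4\mu'\}$ has $\mu$-measure at most $4\theta^2$, because $|\psi|\le2|\psi-\psi'|$ on it. Running the chain of $\mu'$ for $t$ steps thus carries $\mu$ to within $8\theta^2+\sqrt{K^C/t}$ of $\mu'$. These errors add over the $n$ stages. Choosing first $n$ and then $t$ as large powers of $K$ makes the total $O(\eta^2)$.

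Replacing $\mu$ by a computed approximation $\tilde\mu$ changes one step from a measure below $4\mu$ by $O(\|\mu-\tilde\mu\|_1)$. This can be made exponentially small.

### 6.2 Estimating matrix elements

We use the estimator of [17]. For $I$ distributed as $|\psi_b|^2$, the variable $X=(O\psi_a)(I)/\psi_b(I)$ has mean $\langle b|O|a\rangle$ and second moment at most $1$. Capping $|X|$ at $1/\eta$ changes the mean by at most $\eta$, and the sampling error then contributes $O(\eta)$. Averaging polynomially many samples proves the claim.

## 7 Selection rule and dynamics

Read a label as a word of brackets, with $+$ opening and $-$ closing. The *pairs* of $a$ are its matched brackets $(j,k)$; some sites may remain unmatched. Given another label $b$, a pair of $a$ is *broken* if it is not a pair of $b$. Let $m(a,b)$ be the number of broken pairs of $a$ which enclose no other broken pair.

For a Pauli matrix $\sigma_i^\alpha$, the weights $p(a,b)=2^{-N}|\langle b|\sigma_i^\alpha|a\rangle|^2$ form a symmetric probability distribution. We prove **the selection rule**
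$$\sum_{a,b}p(a,b)\,m(a,b)\le C\log^6K.\tag{15}$$
Truncated form factor sums are usually validated numerically, by the saturation of a sum rule [18]. Equation (15) specifies in advance which terms suffice.

From it we deduce the main result. **Let $H=\sum_j\omega_jR_j$ with real $\omega_j$, and let $O$ be a product of Pauli matrices. For any real $t$ and $0<\eta<1$, the function**
$$\mathcal G(t)=2^{-N}\operatorname{tr}\big(e^{iHt}Oe^{-iHt}\sigma_i^\alpha\big)$$
**can be computed within $\eta$, with probability at least $2/3$, in time**
$$\exp\big(C\eta^{-2}\log^7K\big).\tag{16}$$
The numbers $t$ and $\omega_j$ enter the cost only through the polynomial factor in the input length.

Throughout this section, distances, discs and areas in $\mathbb H$ refer to the hyperbolic metric $|du|/y$, and $d^2w$ is Lebesgue measure.

### 7.1 Correspondence between nodal lines and labels

The real-analytic function $\operatorname{Im}(\phi_+\overline{\phi_-})/y$ is even in $y$ and equals $W$ on the real axis. By (7), its gradient does not vanish on its zero set. So exactly one nodal curve of $\Phi$ enters $\mathbb H$ from each $\epsilon_k$. It is either unbounded or ends at another $\epsilon_j$, in which case we call it an *arc*. For $B=0$ these curves form the nets of [11]. We show that *the arcs of $\Phi_a$ are the pairs of $a$.*

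The roots of $Q_\pm$ are uniformly bounded when $B$ is bounded away from zero. Otherwise, rescaling (6) by the largest root would give a limit $Q_+Q_-=u^N$ with a root of modulus one. By uniqueness, $Q_\pm$ are then continuous in $B$.

Arcs persist under small changes of $B$, by the implicit function theorem. Unbounded curves persist too. Indeed, outside a large Euclidean disc $|f'/f-2B|<B$, so nodal curves there are within $30^\circ$ of the horizontal. A curve is then unbounded as soon as it reaches a sufficiently large value of $|x|+y$, which is an open condition. It is therefore enough to treat $B\to\infty$.

In this limit (6) gives $Q_+Q_-\to W$. If the root $\lambda$ near $\epsilon_k$ belongs to $Q_\pm$, evaluating (6) at $\lambda$ gives $2B(\lambda-\epsilon_k)\to\pm1$. The differential equation imposes $\phi_\pm'=\kappa_k\phi_\pm$ at $\epsilon_k$. Hence $\kappa_k/B\to\mp1$, and the sign $\pm$ is $a_k$.

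In the coordinate $X+iY=2B(u-\epsilon_k)$, the rescaled defining function of the nodal set converges locally, with all derivatives, to $(X-a_k)\sin Y/Y+a_k\cos Y$. Its zero set is
$$X=a_k(1-Y\cot Y).$$
This has no vertical tangent for $Y>0$, and it leaves the origin as $X\simeq a_kY^2/3$. Outside the regions $2B|u-\epsilon_k|\le10$ we again have $|f'/f-2B|<B$.

For large $B$, the curve from $\epsilon_k$ is thus a graph over the real axis, heading right if $a_k=+$ and left if $a_k=-$. So each arc joins a $+$ to a later $-$. Since the curves do not cross, every site under an arc lies on an arc, and among the other sites no $+$ precedes a $-$. These properties characterise the matching of brackets.

### 7.2 The region under an arc

Let $\mathcal L$ be the region between an arc $\gamma_0$ and the real axis. We show that every $u\in\gamma_0$ satisfies
$$|u|\le CK^2,\qquad\operatorname{area}\big(\mathcal L\cap\mathbb D(u,2)\big)\ge c/\ell^2,\tag{17}$$
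where $\mathbb D(u,2)$ is the disc of radius $2$ about $u$.

Let $\gamma$ be any nodal curve in $\mathbb H$. The inverses of $f$ on its two adjacent faces glue across $f(\gamma)$ to a univalent map into $\mathbb H$. By Liouville's theorem, $f(\gamma)$ omits at least two points of $\mathbb R\cup\infty$. In particular $\gamma$ is not closed.

Choose a real Möbius transform $F_\gamma$ of $f$ with $F_\gamma(\gamma)=(0,\infty)$. Then $\log F_\gamma$ maps $\gamma$ and its two faces conformally onto the strip $|\operatorname{Im}|<\pi$. When $\gamma$ is an arc, we arrange that $\arg F_\gamma>0$ on the inner face.

Each face in $\mathcal L$ lies directly under a unique arc $\gamma$. On this face put
$$v=n(\gamma)+\frac1\pi\arg F_\gamma,$$
where $n(\gamma)$ is the depth of nesting, with $n(\gamma_0)=0$. Put $v=0$ outside $\mathcal L$. This defines a continuous function on $\mathbb H$, harmonic off the arcs, with $0\le v\le N/2$.

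The function $v$ is subharmonic. Near $\gamma_0$ it equals $\max(0,\arg F_{\gamma_0}/\pi)$. For an arc $\gamma'$ directly under $\gamma$, compare $v$ with the harmonic function $n(\gamma')+\arg F_{\gamma'}/\pi$. They agree on $\gamma'$ and on its inner face. On its outer face, $v$ exceeds that function by one minus the harmonic measures of $\gamma$ and $\gamma'$ in that face, which is nonnegative.

The inverse of $\log F_{\gamma_0}$ contracts hyperbolic distances. In the strip, the line $\operatorname{Im}=\pi/2$ is at distance $\log(1+\sqrt2)<1$ from the real axis. There is thus a point $u'$ within distance $1$ of $u$ with $v(u')=1/2$. By the maximum principle, $v$ is at most $N$ times the harmonic measure of $[-K,K]$ in $\mathbb H$. This gives $|u'|\le CNK$ and the first part of (17).

Let $k=\lceil\log_22N\rceil$. Suppose that $\mathcal L\cap\mathbb D(u,2)$ has less than half the area of a disc of radius $1/k$. By the mean value inequality we can then move $k$ times from $u'$, by at most $1/k$ each time, and double $v$ at each move. This gives $v\ge N$, a contradiction, and proves the second part.

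### 7.3 Counting broken pairs

We first show that *a broken arc passes within distance $4$ of a point where $\chi<0$.* Put $\Phi_s=(1-s)\Phi_a+s\Phi_b$ for $0\le s\le1$. By (7), on the zero set of $\Phi_s$,
$$|\nabla\Phi_s|^2=(1-s)^2+s^2+2s(1-s)\chi,$$
which is at least $1/2$ where $\chi\ge0$. Consider the flow
$$\frac{du}{ds}=\frac{(\Phi_a-\Phi_b)\nabla\Phi_s}{\max(|\nabla\Phi_s|^2,1/4)}.$$
By (8), its hyperbolic speed is at most $4$. If $\chi\ge0$ within distance $4$ of an arc of $\Phi_a$, the flow keeps that arc inside $\{\Phi_s=0\}$. A bounded hyperbolic displacement fixes its endpoints, so at $s=1$ it is an arc of $\Phi_b$ joining the same sites.

Next we bound the region where $\chi<0$. Put $e=|q|^2(\Phi_a^2+\Phi_b^2)$. Since $D\le K^C$, equation (8) gives $e(w)\le K^C/(1+|w|^2)$. Define
$$k(u,w)=\frac{4\operatorname{Im}u\operatorname{Im}w}{|u-\bar w|^2}=\cosh^{-2}\frac{\operatorname{dist}(u,w)}2.$$
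The Green function of $\mathbb H$ is $-\frac1{4\pi}\log(1-k)$, so (12) and the maximum principle give
$$|\chi(u)-1|\le-\frac1\pi\int_{\mathbb H}\log(1-k(u,w))\,e(w)\,d^2w.$$

Let $|u|\le CK^2$, and let $R$ be a sufficiently large fixed power of $K$. The regions $|w|>R$ and $1-k<R^{-2}$ together contribute at most $K^C/R\le1/2$. Elsewhere $-\log(1-k)\le C\ell k$. Hence
$$|\chi(u)-1|\le\frac12+C\ell\,\mathcal U(u),\qquad\mathcal U(u)=\int_{|w|\le R}k(u,w)\,e(w)\,d^2w,$$
where all integrals are over parts of $\mathbb H$. In particular $\mathcal U\ge c/\ell$ wherever $\chi<0$.

The function $\log\mathcal U$ is $1$-Lipschitz, because $\log k$ is. Every broken arc therefore contains a point $u$ whose disc $\mathbb D(u,2)$ lies in
$$Z=\{\mathcal U\ge c/\ell\}\cap\{|u|\le CK^2\}.$$
From $k\le4y/|u-\bar w|$ we get $\mathcal U\le K^Cy$, so $K^{-C}\le y\le K^C$ on $Z$. Since $\int k\,dx\le4\pi y$, integrating $\mathcal U$ over $Z$ gives
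$$\operatorname{area}Z\le C\ell^2\int_{|w|\le R}e\,d^2w.$$
The regions under the innermost broken arcs are disjoint. By (17), each occupies area at least $c/\ell^2$ in $Z$. Thus, for any two eigenstates,
$$m(a,b)\le C\ell^4\int_{|w|\le R}|T_a-T_b|^2(\Phi_a^2+\Phi_b^2)\,d^2w.\tag{18}$$

### 7.4 Proof of the selection rule

Both $\hat T$ and $\hat\Phi$ are diagonal in the eigenbasis, and $p$ is symmetric. Therefore
$$\sum_{a,b}p(a,b)\,e(u)=2\big\|[\hat T(u),\sigma_i^\alpha]\,\hat\Phi(u)\big\|_2^2.$$
The commutator is
$$[\hat T,\sigma_i^\alpha]=\frac1{u-\epsilon_i}\sum_\beta[\sigma_i^\beta,\sigma_i^\alpha](B_\beta+Y_\beta),\qquad Y_\beta=\sum_{j\ne i}\frac{S_j^\beta}{u-\epsilon_j}.$$
Under the normalised trace, the normal operator $Y_\beta$ is a sum with independent random signs. By Hoeffding's inequality, its spectral projector onto $|Y_\beta|>\lambda\rho$ has normalised trace at most $4e^{-\lambda^2}$. Also $\|Y_\beta\|\le N/(2y)$ and $\|\hat\Phi\|\le y$. With $\lambda^2=2\ell$, equation (10) gives
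$$\|Y_\beta\hat\Phi\|_2^2\le\lambda^2+N^2e^{-\lambda^2}\le2\ell+1,\qquad\|B_\beta\hat\Phi\|_2\le1.$$

The average of $e(u)$ is thus at most $\min(K^C,\,C\ell/|u-\epsilon_i|^2)$. Its integral over $|u|\le R$ is at most $C\ell^2$. Inserting this in (18) proves (15).

### 7.5 Computing the dynamics

Given $a$ and an integer $M$, we build a list $\mathcal A(a)$ containing every $b$ for which $m(a,b)\le M$ and $m(b,a)\le M$.

1. Choose at most $M$ pairs of $a$. Call a pair *intact* if it neither is nor encloses a chosen pair.
2. Keep the letters of $a$ at the ends of the intact pairs.
3. Fill the remaining sites with any word having at most $2M+1$ changes of sign.

This produces at most $(N+1)^{3M+2}$ labels. To see that $b$ is among them, choose the innermost broken pairs of $a$. The intact pairs are then pairs of $b$, and every site under an intact pair belongs to an intact pair.

An adjacent $+-$ in the remaining subword of $b$ is therefore a pair of $b$ enclosing only intact pairs. It is not a pair of $a$, since it would then be a chosen pair and hence broken. So it is counted by $m(b,a)$. There are at most $M$ such occurrences, and thus at most $2M+1$ changes of sign.

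Now take $M=\lceil C\ell^6/\eta^2\rceil$. By (15) and Markov's inequality, the $(a,b)$ with $b\notin\mathcal A(a)$ carry weight at most $\eta^2$. With $E_a=\sum_j\omega_jr_j^a$, the Cauchy–Schwarz inequality gives, for all $t$ at once,
$$\Big|\mathcal G(t)-2^{-N}\sum_a\sum_{b\in\mathcal A(a)}e^{i(E_a-E_b)t}\langle a|O|b\rangle\langle b|\sigma_i^\alpha|a\rangle\Big|\le\eta.$$
Each inner sum has modulus at most $1$, so it is enough to average over $O(\eta^{-2})$ uniformly random labels $a$. We compute every term within $\eta/|\mathcal A(a)|$, using section 5 for the energies and section 6 for the matrix elements. The energies require a number of bits logarithmic in $|t|\sum_j|\omega_j|$. Rescaling $\eta$ proves (16).

Finally, consider the central spin Hamiltonian
$$H=\vec B\cdot\vec S_0+\sum_jA_j\,\vec S_0\cdot\vec S_j,\qquad B\le1,\quad|A_j|\le1.$$
It is the charge $R_0$ for $\epsilon_0=0$ and $\epsilon_j=-1/A_j$, after reordering the sites. The functions $\mathcal G(t)$ with $i=0$ and $O=\sigma_0^\beta$ determine the state of the central spin at time $t$, for any initial state of that spin and an unpolarised bath.

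No separation of the couplings needs to be assumed. Moving $\vec B$ and each $A_j$ by at most $\eta/(N(1+|t|))$ changes $\mathcal G(t)$ by $O(\eta)$, and such a move can enforce (2) with $K$ polynomial in $N$, $1+|t|$ and $1/\eta$. At fixed accuracy, the cost is therefore quasi-polynomial in $N$ and $t$ for all couplings and fields, zero field included.

## 8 Conclusion

For the spin-1/2 XXX Gaudin magnets, the Bethe ansatz is a provably efficient solution. Any prescribed solution of the quadratic Bethe equations can be found in polynomial time. Static correlators of any order, and scalar products between differently oriented fields, can be estimated in polynomial time. The infinite-temperature dynamics of a spin is carried by explicit lists of quasi-polynomially many transitions, at all times.

The matrix elements are obtained only to additive accuracy. The bound (16) is asymptotic: its exponents are not optimised, and it depends exponentially on $\eta^{-2}$. We have not treated anisotropic couplings, or the dynamics of a prescribed pure state. Inequality (18) holds for every pair of eigenstates, however, and the average over states enters only in section 7.4. That step is the one to replace in order to extend the selection rule to other ensembles.
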